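\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RG}{\mathbf{RG}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}

\title[Reconfiguring Independent Transversals]{A Short Proof of Efficient Reconfiguration of Independent Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hajebi and Haxell. For fixed $r$ and $\epsilon>0$, their theorem provides a polynomial-time algorithm for vertex-partitioned $r$-claw-free graphs that either transforms one given independent transversal into another, one vertex at a time, or finds a set $\cB$ of classes that is strongly dominated by at most $(2+\epsilon)|\cB|$ vertices, almost all of which form a biconstellation. Our algorithm is a single recursive procedure with a single parameter. It runs in polynomial time because its recursion tree has bounded degree and logarithmic depth. The proof also lowers the exponent of the running time from $O((r/\epsilon)^4\log(r/\epsilon))$ to $O(\epsilon^{-1}\log(r/\epsilon))$, which yields a quasi-polynomial algorithm for arbitrary graphs.
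\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n$ vertices, and let $\cV=(V_1,\dots,V_m)$ be a partition of $V(G)$ into \emph{classes}. An independent set that meets every class exactly once is an \emph{independent transversal} (IT). The ITs are the vertices of the \emph{reconfiguration graph} $\RG(G,\cV)$, where two of them are adjacent when they differ in just one class and their union is independent. For $\cB\subseteq\cV$, we write $V_\cB$ for the union of the classes in $\cB$, and $G_\cB$ for $G[V_\cB]$. A set $D\subseteq V(G)$ (\emph{strongly}) \emph{dominates} $G_\cB$ if each vertex of $V_\cB$, whether or not it lies in $D$, is adjacent to a vertex of $D$. We call $G$ \emph{$r$-claw-free} with respect to $\cV$ if no neighborhood of a vertex contains $r$ pairwise nonadjacent vertices from $r$ different classes.

Haxell~\cite{Haxell95,Haxell01} proved that an IT exists unless some $G_\cB$ is dominated by at most $2(|\cB|-1)$ vertices. In particular, classes of size at least $2\Delta$ suffice when $G$ has maximum degree $\Delta$. Graf and Haxell~\cite{GH}, extending work of Annamalai~\cite{Annamalai}, made this algorithmic for $r$-claw-free graphs, with $2+\epsilon$ in place of $2$.

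For reconfiguration, Buys, Kang, and Ozeki~\cite{BKO} showed that classes of size at least $2\Delta+1$ make $\RG(G,\cV)$ connected. Wdowinski~\cite{Wdowinski} obtained connectivity whenever no $G_\cB$ with $\cB\ne\emptyset$ is dominated by at most $2|\cB|$ vertices. For classes of size at least $4\Delta$, Cames van Batenburg, Haxell, Kang, and Wdowinski~\cite{CHKW} bounded the reconfiguration diameter by $2m-1$. The subject of this paper is the following algorithmic result. The term \emph{biconstellation} is explained in Definition~\ref{def:bi}.

\begin{theorem}[Hajebi and Haxell {\cite[Theorem 1.4]{HH}}]\label{thm:main}
Fix $r\in\mathbb N$ and $\epsilon>0$. There is a polynomial-time algorithm which, given a graph $G$ that is $r$-claw-free with respect to a vertex partition $\cV$, and two ITs $S$ and $R$, outputs either
\begin{itemize}
\item[(i)] an $S$--$R$ path of polynomial length in $\RG(G,\cV)$, or
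\item[(ii)] a nonempty set $\cB\subseteq\cV$ and a set $D\subseteq V(G)$ that dominates $G_\cB$, with $|D|\le(2+\epsilon)|\cB|$. Moreover, $D$ contains the vertex set of a biconstellation $C$ for some $\cB_0\supseteq\cB$, where $|D\setminus V(C)|<\epsilon(|\cB|-1)$ if $|\cB|\ge2$, and $D=V(C)$ if $|\cB|=1$.
\end{itemize}
\end{theorem}

\begin{remark}
In~\cite{HH} the strict inequality is also stated for $|\cB|=1$, where it reads $|D\setminus V(C)|<0$. This case cannot be avoided: take $G=K_2$ with a single class and $S\neq R$. The clause $D=V(C)$ is the necessary correction, and it is our only change to the statement.
\end{remark}

The proof in~\cite{HH}, which is the only one we know of, follows the framework of~\cite{GH}. It maintains a layered alternating tree governed by three parameters. Layers are built, collapsed, and rebuilt, and progress is measured by a vector of rounded logarithms whose possible values must then be counted.

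We use a recursive procedure instead. Each call is responsible for a fixed set $\cA$ of classes. In these classes it collects a set $Z$ of candidates for entering both transversals, and it recurses in order to move away the transversal vertices that block them. Two rules keep the analysis short.
\begin{itemize}
\item[-] \emph{The set $Z$ only grows, and it has at most one vertex in each class.} A call therefore meets at most $(r-1)|\cA|$ blockers in its whole lifetime. Every round but the last removes $\Omega(\epsilon^2|\cA|)$ of them, so the number of rounds is bounded by a constant. No other measure of progress is needed.
\item[-] \emph{A call starts with the unblocked candidates of its parent.} All error terms in (ii) then come from the one set $Z$ of the final call, and nothing accumulates along the recursion.
\end{itemize}

The remaining ingredients come from earlier work. Growing a forest of stars from candidates and their blockers is Haxell's argument~\cite{Haxell95}. Running it on $S\cap R$ while avoiding the neighbors of $S\triangle R$ is due to Buys, Kang, and Ozeki~\cite{BKO}, and is also the approach of~\cite{HH}. Geometric growth combined with updates in large batches is used in~\cite{AKS,Annamalai,GH,HH}. Taking at most one candidate from each class discovered so far has a counterpart in the allocation algorithms of Annamalai, Kalaitzis, and Svensson~\cite{AKS} and of Davies, Rothvoss, and Zhang~\cite{DRZ}. Finally, Bamas, Lindermayr, Megow, Rohwedder, and Schl\"oter~\cite{BLMRS} organized a local search of this type recursively, for a matroid allocation problem. There, as here, a recursive call helps its parent either directly or by removing blockers. Our proof does not rely on any result of these papers.

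For $\epsilon\le1$, our algorithm has running time $O(r\epsilon^{-2}m^{c+1}n^2)$, and the path has length $O(r\epsilon^{-2}m^{c+2})$, where
\begin{equation}\label{eq:c}
c\le\frac{11}{\epsilon}\ln\frac{100r}{\epsilon^2}
\end{equation}
and the implied constants are absolute. The exponent in~\cite{HH} is of order $(r/\epsilon)^4\log(r/\epsilon)$. Since every graph with $m$ classes is $(m+1)$-claw-free, our bound has the following consequence.

\begin{corollary}\label{cor:general}
Fix $\epsilon>0$. For an arbitrary graph $G$ with vertex partition $\cV$ and ITs $S$ and $R$, one can find in time $O(m^{O(\log m)}n^2)$ either an $S$--$R$ path of length $m^{O(\log m)}$ in $\RG(G,\cV)$, or sets $\cB$ and $D$ as in Theorem~\ref{thm:main}(ii).
\end{corollary}

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:alg} states the algorithm. We establish its invariants in Section~\ref{sec:analysis} and derive outcome (ii) in Section~\ref{sec:dom}. Section~\ref{sec:path} treats outcome (i) and the running time, and Section~\ref{sec:end} contains closing remarks.

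\section{Definitions}\label{sec:def}

A \emph{partial independent transversal} (PIT) is an independent set whose vertices lie in distinct classes. It is an \emph{IT of $\cB$} if $\cB$ is exactly the set of classes it meets. As in~\cite{GH}, a \emph{star} has one designated center and at least one leaf.

\begin{definition}[\cite{HH}]\label{def:bi}
An induced subgraph $C$ of $G_\cB$ is a \emph{biconstellation} for $\cB$ if there are disjoint independent sets $P_1,P_2\subseteq V(C)$ of equal size such that
\begin{itemize}
\item[-] all components of $C-(P_1\cup P_2)$ are stars, and
\item[-] $L\cup P_1$ and $L\cup P_2$ are ITs of $\cB$, where $L$ is the set of all leaves of these stars.
\end{itemize}
\end{definition}

From now on, $S$ and $R$ are variables that hold the current pair of ITs. All of the following notation refers to their current values.

\begin{definition}
A vertex is \emph{free} if it has no neighbor in $S\cup R$. To \emph{insert} a free vertex $w$ is to make $w$ the representative of its class in both $S$ and $R$.
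\end{definition}

Under an insertion, each of $S$ and $R$ either stays the same or moves along an edge of $\RG(G,\cV)$. The algorithm changes $S$ and $R$ only by insertions.

\begin{definition}
Let $M=S\cap R$ and $F=S\triangle R$. The \emph{blockers} of a vertex are its neighbors in $M$. For $X\subseteq V(G)$, let
\begin{itemize}
\item[-] $X^\circ$ be the set of free vertices of $X$;
\item[-] $Y(X)$ be the set of all blockers of vertices of $X$;
\item[-] $\cA(X)$ be the set of classes that meet $F\cup Y(X)$;
\item[-] $D(X)=F\cup X\cup Y(X)$.
\end{itemize}
\end{definition}

Note that $|\cA(X)|=|F|/2+|Y(X)|$.

\begin{definition}
A set $X\subseteq V(G)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] no vertex of $X$ has a neighbor in $F\cup X$, and no two vertices of $X$ share a blocker;
\item[(A2)] $X\subseteq V_{\cA(X)}$;
\item[(A3)] $X^\circ$ is a PIT.
\end{itemize}
\end{definition}

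The empty set is admissible. By (A1), a vertex of an admissible set $X$ is free if and only if it has no neighbor in $Y(X)$.

Decreasing $\epsilon$ only strengthens Theorem~\ref{thm:main}, so we assume that $\epsilon\le1$. We set $\delta=1/\lceil 9/\epsilon\rceil$, so that $\epsilon/10\le\delta\le\epsilon/9$.

\section{Algorithm}\label{sec:alg}

\subsection{Search}
Given an admissible set $X$, the procedure $\Search(X)$ looks for free vertices in more than a $\delta$ fraction of the classes of $\cA(X)$, without disturbing $F$ or $Y(X)$. The variables $S$ and $R$ are shared by all calls, while $X$, $\cA$, $Z$, and $W$ are local.

\medskip
\noindent$\Search(X)$: Set $\cA:=\cA(X)$ and $Z:=X^\circ$. Then repeat the following \emph{round}.
\begin{itemize}
\item[1.] While some class of $\cA$ is disjoint from $Z$ and contains a vertex $v$ with no neighbor in $D(X\cup Z)$, add $v$ to $Z$.
\item[2.] If $|Z^\circ|>\delta|\cA|$, \textbf{return} $Z^\circ$.
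\item[3.] If $|Y(Z)|\le\delta|\cA|$, \textbf{stop} the whole algorithm. Output the set $\cB$ of classes of $\cA$ that are disjoint from $Z$, and the set $D:=D(X\cup Z)$.
\item[4.] Set $W:=\Search(X\cup Z)$.
\item[5.] If $|W\cap V_\cA|>\delta|\cA|$, \textbf{return} $W\cap V_\cA$.
\item[6.] Insert the vertices of $W\setminus V_\cA$, one at a time.
\end{itemize}

\subsection{Main Algorithm}
While $S\ne R$, call $\Search(\emptyset)$ and insert one vertex of the set it returns. Once $S=R$, output the successive values of $S$, followed by the successive values of $R$ in reverse order.

\section{Proofs: Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:search}
Suppose that $\Search(X)$ is called when $S\ne R$ and $X$ is admissible.
\begin{itemize}
\item[(a)] Before and after every step, $F$ and $Y(X)$ are the same as at the start of the call, $Z$ is a PIT in $V_\cA$ with $Z\cap X=X^\circ$, and $X\cup Z$ is admissible.
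\item[(b)] If the call returns a set, then this set is a PIT of more than $\delta|\cA|$ free vertices of $V_\cA$, none of which has a neighbor in $X$.
\item[(c)] The call returns, or the algorithm stops, within $K:=r/\delta^2$ rounds of this call.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with two consequences of (a). The vertices of $Z\cap X$ have no blockers, so $Y(X)$ and $Y(Z)$ are disjoint by (A1). Together with $X^\circ\subseteq Z$, this gives
\begin{equation}\label{eq:grow}
(X\cup Z)^\circ=Z^\circ\qquad\text{and}\qquad|\cA(X\cup Z)|=|\cA|+|Y(Z)|.
\end{equation}
We use induction on $m-|\cA|$. Step~4 is reached only if $Y(Z)\neq\emptyset$. Hence, as long as (a) holds, \eqref{eq:grow} shows that the induction hypothesis applies to the call made there.

(a) As long as $F$ and $Y(X)$ are unchanged, so are $\cA(X)$ and $X^\circ$. Conditions (A2) and (A3) for $X\cup Z$ follow from the rest of (a), since $X\cup Z\subseteq V_\cA$ and $(X\cup Z)^\circ\subseteq Z$. So, of the three conditions, only (A1) needs checking. Statement (a) holds initially, and we consider the three steps that can affect it.

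In Step~1, the new vertex $v$ has no neighbor in $F\cup X\cup Z\cup Y(X\cup Z)$. Thus (A1) is preserved, and $Z$ remains a PIT in $V_\cA$. Also $v\notin X$, because a vertex of $X$ with no neighbor in $Y(X)$ is free and so already lies in $Z$.

In Step~4, the recursive call preserves $F$ and $Y(X\cup Z)$, by induction. So every vertex of $X\cup Z$ keeps exactly the same blockers, and (a) is preserved.

In Step~6, by induction, $W$ is a PIT of free vertices in the classes of $\cA(X\cup Z)$, and it has no neighbor in $X\cup Z$. As $W$ is independent, its vertices stay free during the insertions. Each $w\in W\setminus V_\cA$ lies in the class of a vertex $y\in Y(Z)$, and $w\ne y$ because $y$ has a neighbor in $Z$. Inserting $w$ replaces $y$ by $w$ in $M$. This leaves $F$ and $Y(X)$ unchanged, removes $y$ from $Y(Z)$, and gives no vertex of $X\cup Z$ a new blocker. So (a) is again preserved.

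(b) For Step~2 this follows from (a), and for Step~5 from the induction hypothesis.

(c) Every round is finite, by induction. In a round that reaches Step~6, the tests in Steps~3 and~5 have failed. By \eqref{eq:grow} and part (b) for the recursive call, the number of vertices that Step~6 removes from $Y(Z)$ is
\[
|W\setminus V_\cA|>\delta\bigl(|\cA|+|Y(Z)|\bigr)-\delta|\cA|=\delta|Y(Z)|>\delta^2|\cA|.
\]
On the other hand, $Y(Z)$ is initially empty and gains vertices only in Step~1. At most $|\cA|$ vertices are ever added to $Z$, since $Z$ is a PIT in $V_\cA$ that never shrinks. Each of them brings at most $r-1$ blockers, since $M$ is a PIT and $G$ is $r$-claw-free. Hence at most $(r-1)/\delta^2$ rounds reach Step~6, and there are at most $(r-1)/\delta^2+1\le K$ rounds in all.
\end{proof}

Since $\emptyset$ is admissible, part (a) shows that Lemma~\ref{lem:search} applies to every call made during the algorithm.

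\section{Proofs: Dominating Set}\label{sec:dom}

\begin{lemma}\label{lem:dom}
If the algorithm stops in Step~3, then $\cB$ and $D$ satisfy Theorem~\ref{thm:main}(ii).
\end{lemma}

\begin{proof}
Consider the call that stops the algorithm, and let $a=|\cA|\ge1$. Step~1 has just ended, so $D$ dominates $G_\cB$.

We next find the biconstellation. Put
\[
Q=(X\cup Z)\setminus Z^\circ,\qquad L=Y(X\cup Z),\qquad \cB_0=\cA(X\cup Z),\qquad C=G[F\cup Q\cup L].
\]
Then $D=V(C)\cup Z^\circ$ and $\cB_0\supseteq\cB$. The set $X\cup Z$ is admissible, so $C$ is an induced subgraph of $G_{\cB_0}$ by (A2). By \eqref{eq:grow}, no vertex of $Q$ is free. So each vertex of $Q$ has a neighbor in $L\subseteq M$, and in particular lies outside $S\cup R$. By (A1), $Q$ is independent and each vertex of $L$ has exactly one neighbor in $Q$. Hence the components of $C-F$ are stars, with set of centers $Q$ and set of leaves $L$. Finally, $L\cup(S\setminus R)\subseteq S$ and $L\cup(R\setminus S)\subseteq R$ are ITs of $\cB_0$. Thus $C$ is a biconstellation for $\cB_0$, with $P_1=S\setminus R$ and $P_2=R\setminus S$.

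It remains to count. By Steps~2 and~3, we have $|Z^\circ|\le\delta a$ and $|Y(Z)|\le\delta a$. The vertices of $Z\setminus Z^\circ$ have disjoint nonempty sets of blockers, so $|Z|\le2\delta a$. Therefore
\[
|\cB|\ge(1-2\delta)a\ge\tfrac79a>0,\qquad\text{and hence}\qquad\delta a\le\tfrac17\epsilon|\cB|.
\]
By \eqref{eq:grow}, we also have $|V(C)|\le|F|+2|L|=2|\cB_0|\le2(1+\delta)a$. It follows that
\[
|D|\le(2+3\delta)a=2(1-2\delta)a+7\delta a\le(2+\epsilon)|\cB|.
\]
Finally, $|D\setminus V(C)|\le|Z^\circ|\le\epsilon|\cB|/7$. This is less than $\epsilon(|\cB|-1)$ if $|\cB|\ge2$. If $|\cB|=1$ it is less than $1$, and so $D=V(C)$.
\end{proof}

\section{Proofs: \texorpdfstring{$S$--$R$}{S-R} Path and Running Time}\label{sec:path}

Let $c=\ln K/\ln(1+\delta)$. Since $K\le100r/\epsilon^2$ and $\ln(1+\delta)\ge\delta/(1+\delta)\ge\epsilon/11$, this number satisfies~\eqref{eq:c}.

\begin{lemma}\label{lem:time}
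A call $\Search(\emptyset)$ and all calls nested in it perform at most $2Km^c$ rounds in total.
\end{lemma}

\begin{proof}
By \eqref{eq:grow} and the test in Step~3, $|\cA|$ grows by a factor of more than $1+\delta$ from a call to each of its children. As $1\le|\cA|\le m$, the recursion has depth at most $h=\ln m/\ln(1+\delta)$. By Lemma~\ref{lem:search}(c), each call has at most $K$ rounds, and hence at most $K$ children. Since $K\ge2$, the total number of rounds is at most
\[
K+K^2+\dots+K^{\lfloor h\rfloor+1}\le2K^{h+1}=2Km^c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:search}, a call $\Search(\emptyset)$ that returns leaves $F$ unchanged and provides a free vertex in a class where $S$ and $R$ differ. Inserting this vertex reduces the number of such classes by one. So the main algorithm makes at most $m$ calls, and by Lemma~\ref{lem:time} there are at most $2Km^{c+1}$ rounds altogether.

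Apart from its recursive call, a round makes at most $m$ insertions and takes time $O(n^2)$. Indeed, $Z$ and $D(X\cup Z)$ only grow during Step~1, so this step needs just one pass through the vertices. The running time is therefore $O(Km^{c+1}n^2)$.

If the algorithm stops in Step~3, then Lemma~\ref{lem:dom} gives (ii). Otherwise it reaches $S=R$ after $O(Km^{c+2})$ insertions. Its output is then a walk of length $O(Km^{c+2})$ in $\RG(G,\cV)$ between the two given ITs. Deleting the segments between repeated ITs gives the path in (i).
\end{proof}

\section{Conclusion and Open Problems}\label{sec:end}

\subsection{Conclusion}
The algorithm does not need to know $r$. Claw-freeness was used only once, to bound the number of rounds in Lemma~\ref{lem:search}(c).

The application to hypergraph matchings in~\cite[Section~8]{HH} uses one property beyond the statement of Theorem~\ref{thm:main}, namely that the bipartite part $G[F]$ of $C$ has no isolated vertex. This is easy to arrange. An isolated vertex of $G[F]$ is free, so whenever one exists the main algorithm can insert it instead of calling $\Search(\emptyset)$. Since $\Search$ never changes $F$, the property then holds when the algorithm stops.

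\subsection{Open Problems}
Hajebi and Haxell~\cite[Problem~9.1]{HH} ask for an exponent that is linear in $r$ and $1/\epsilon$. The bound~\eqref{eq:c} is logarithmic in $r$, and it is linear in $1/\epsilon$ up to a logarithmic factor. We do not settle their question on fixed-parameter tractability, or the following one, towards which Corollary~\ref{cor:general} is a step.

\begin{problem}[\cite{HH}]
For fixed $\epsilon>0$, can one find in polynomial time, in an arbitrary graph, either an $S$--$R$ path or a nonempty $\cB\subseteq\cV$ together with at most $(2+\epsilon)|\cB|$ vertices that dominate $G_\cB$?
\end{problem}

\subsection{Declaration on the Use of Artificial Intelligence}
The proof and the text of this paper were produced by an AI system.

\end{document}
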